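# Local power of the nearest neighbor two-sample test for all $k=o(N)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the local power of the two-sample test that counts cross edges in the directed $k$-nearest neighbor graph, for every $k\to\infty$ with $k=o(N)$. For growing $k$, detection thresholds were known only for $k=o(N^{1/4})$, Poisson sample sizes and compact support. We also treat fixed sample sizes and Gaussian-type tails. Fixing the sample sizes lowers the order of the noise and improves the thresholds. For Gaussian scale alternatives in dimension $d\ge5$, the test has positive Pitman efficiency once $k\gg N^{4/(d+4)}$. On compact supports we find a boundary term, missing from the earlier formula, which can reverse the predicted power. Finally, the two-sided test has a blind spot, whereas the weighted edge-count test has threshold $(Nk)^{-1/4}$ in every dimension and direction.

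## 1. Introduction

We observe $N_1$ points from a density $f$ on $\mathbb R^d$ and, independently, $N_2$ points from a density $g$. We wish to test

$$H_0:f=g\qquad\text{against}\qquad H_1:f\ne g .$$

The nearest neighbor test joins each pooled observation to its $k$ nearest neighbors and counts the edges leading from the first sample to the second. This paper asks how small a difference it can detect, and how the answer depends on $k$.

Throughout, $d$ is fixed, $N=N_1+N_2$, $p=N_1/N$ converges in $(0,1)$, and $q=1-p$. We assume only that

$$k=k_N\to\infty,\qquad k=o(N).$$

### 1.1 Related work

Graph-based tests go back to Friedman and Rafsky [10]. The nearest neighbor version was studied by Schilling [16] and Henze [12]. Bhattacharya [3] showed that its Pitman efficiency is zero for fixed $k$ and can be nonzero when $k$ grows fast enough. In [4] he found the detection thresholds for fixed $k$ and Poisson sample sizes.

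The closest work is that of Kanekar [13], who obtained thresholds for $k=o(N^{1/4})$ and introduced the two-sided test. That paper leaves open larger $k$, fixed sample sizes, unbounded supports, and directions in which its first-order coefficient vanishes.

Null limit theorems on dense graphs are due to Zhu and Chen [17] and Athreya et al. [1]. The latter cover undirected nearest neighbor graphs with $k=o(N)$ and also prove consistency, but do not give local power. The splitting of edge counts into a weighted part and a degree part comes from [8, 9]. Chen [7] recently used it to find local power for $k=1$ and Gaussian data, with $d=1$ or $d\asymp\log N$.

### 1.2 Graph-based two-sample tests

Let $Z_1,\dots,Z_n$ be the pooled points, with labels $c_i\in\{1,2\}$. Put $A_{ij}=1$ if $Z_j$ is one of the $k$ nearest neighbors of $Z_i$, and $A_{ij}=0$ otherwise. (If $n\le k$ the graph is complete.) Let $D_j=\sum_iA_{ij}$ be the in-degree and $\xi_i=\mathbf 1\{c_i=1\}-p$. Define

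$$T=\sum_{i,j}A_{ij}\mathbf 1\{c_i=1,c_j=2\},\qquad U=\sum_j\xi_j(D_j-k),\qquad W=\sum_{i,j}A_{ij}\xi_i\xi_j .$$

Expanding $(p+\xi_i)(q-\xi_j)$ gives, for $n>k$,

$$T=pq\,nk+(q-p)k\sum_i\xi_i-pU-W.\tag{1}$$

With fixed sample sizes, $n=N$ and $\sum_i\xi_i=0$. The one-sided *permutation test* rejects when $T$ is below the $\alpha$-quantile of its permutation law. The two-sided version uses $\alpha/2$ in each tail. The relevant scale is

$$\hat\sigma^2=p^3q\,Q+p^2q^2(Nk+M),\qquad Q=\sum_j(D_j-k)^2,\qquad M=\sum_{i,j}A_{ij}A_{ji}.$$

The *weighted test* rejects when $W$ exceeds its $(1-\alpha)$ permutation quantile. If $R_1,R_2$ are the within-sample edge counts, then $W=qR_1+pR_2-pqNk$, so this is the test of [8] on the directed graph.

### 1.3 Poissonization

In the Poisson scheme the sample sizes are independent Poisson variables $L_1,L_2$ with means $N_1,N_2$. The *Poissonized tests* of [13] compare $(T-pqNk)/\sigma_{\rm Poi}$ with standard normal quantiles, where

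$$\sigma_{\rm Poi}^2=pq(1-3pq)Nk^2 .$$

We will see that this variance comes entirely from the randomness of $L_1$ and $L_2$.

### 1.4 Summary of results

1. $T$ is asymptotically normal under general alternatives, for all $k=o(N)$ and in both sampling schemes (Theorem 1).
2. We find the power of all the above tests along every sequence of local alternatives, on compact convex supports and on $\mathbb R^d$ (Theorem 2).
3. We compute the signal and the noise in this formula (Theorem 3). On compact supports both contain boundary integrals.
4. We deduce the detection thresholds, the blind spot of the two-sided test, and the value of $k$ at which Pitman efficiency becomes positive (Corollaries 4–6).

We do not treat $k\asymp N$. For unbounded supports Theorem 2 holds in every dimension, but we evaluate the signal explicitly only for $d\ge3$ and the permutation noise only for $d\ge5$.

### 1.5 Organization of the paper

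Section 2 concerns fixed alternatives, Section 3 local power, and Section 4 examples. The proofs are in the appendices.

## 2. Distribution under general alternatives

Write $\phi=pf+qg$, $\varpi=pf/\phi$, $\psi_1=(1-\varpi)^2$ and $\psi_2=\varpi^2$. In this section $p$ is replaced by its limit in these definitions.

**Theorem 1.** *Let $f,g$ be almost everywhere continuous densities. In both sampling schemes,*

$$\operatorname{Var}\Big(T-k\sum_i\psi_{c_i}(Z_i)\Big)=o(Nk^2).$$

*Hence $(T-\mathbb ET)/(k\sqrt N)\to N(0,\sigma^2)$ in distribution, where*

$$\sigma^2=p\!\int\!\psi_1^2f+q\!\int\!\psi_2^2g\quad\text{(Poisson)},\qquad \sigma^2=p\operatorname{Var}_f\psi_1+q\operatorname{Var}_g\psi_2\quad\text{(fixed sizes)}.$$

The Poisson variance agrees with [13, Theorem 3.2], where normality is proved for $k=o(N^{1/4})$. The fixed-size variance vanishes when $f=g$. Local power with fixed sizes therefore needs a finer analysis.

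## 3. Local power of the two-sample test

**Assumption 1.** The densities $f_\theta$, for $\theta$ in an open ball around $\theta_1$, are positive on their common support $S$. The function $\log f_\theta(x)$ is $C^3$ in $(x,\theta)$, and its partial derivatives of orders one to three are bounded by a polynomial in $\|x\|$. The Fisher information $\mathcal I$ at $\theta_1$ is positive definite. One of the following holds.

* *Compact case:* $S$ is compact and convex with nonempty interior.
* *Unbounded case:* $S=\mathbb R^d$, and for some $a,C>0$ we have $f_\theta(x)\le Ce^{-\|x\|^a/C}$ and $\|\nabla_\theta\log f_\theta(x)\|\le C(1+\|x\|)^a$.

The compact case is the setting of [13], with smoothness required jointly in $(x,\theta)$. The unbounded case includes the usual Gaussian families.

Take $f=f_{\theta_1}$ and $g=f_{\theta_1+\delta}$, where $\epsilon=\|\delta\|\to0$. Let $s=\nabla_\theta\log f_\theta|_{\theta_1}$ be the score, and put

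$$b_N=\mathbb E_{H_0}\Big[\frac1k\sum_jA_{1j}\big(s(Z_j)-s(Z_1)\big)\Big],$$

computed for $N$ independent points from $f$. With $z_\alpha=\Phi^{-1}(\alpha)$, define

$$\Pi_1(t)=\Phi(z_\alpha+t),\qquad \Pi_2(t)=\Phi(z_{\alpha/2}+t)+\Phi(z_{\alpha/2}-t).$$

**Theorem 2.** *Under Assumption 1 there are continuous functions $\mu_N=\mu_N(\delta)$ such that, along every sequence $\delta\to0$,*

$$\mu_N=p^2qNk\big\{q\,\delta^\top\mathcal I\delta-\delta^\top b_N+o(\epsilon^2)+O(\epsilon e^{-cN})\big\}\tag{2}$$

*for some $c>0$, and the following hold for $j=1,2$.*

*(a) The $j$-sided Poissonized test has power $\Pi_j(\mu_N/\sigma_{\rm Poi})+o(1)$.*

*(b) The $j$-sided permutation test has power $\mathbb E\,\Pi_j(\mu_N/\hat\sigma)+o(1)$.*

*(c) The weighted test has power $\Pi_1\big(pq\sqrt{Nk/2}\;\delta^\top\mathcal I\delta\big)+o(1)$.*

To evaluate $b_N$ and $\hat\sigma$ we need some constants. Let $V_d$ be the volume of the unit ball, with $V_0=1$, and let $d\omega$ be the uniform probability measure on the unit sphere. Put

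$$r=\Big(\frac{k}{NV_d}\Big)^{1/d}.$$

In the half-space $H=\{y_1\ge0\}$, define $R(t)$ by $|B(te_1,R(t))\cap H|=V_d$, and set

$$\Lambda(t)=V_d^{-1}\big|\{y\in H:\|y-te_1\|<R(y_1)\}\big|,\qquad \beta_d=\int_0^2(\Lambda(t)-1)^2dt,$$

$$\kappa_d=\frac{2(d+2)V_{d-1}}{(d+1)V_d}\int_0^1\big(R(t)^2-t^2\big)^{(d+1)/2}dt,$$

$$v_d=\frac1{V_d}\int_{\mathbb R^d}\Big(\mathbf 1\{\|z\|<1\}-\int\mathbf 1\{\|z-\omega\|<1\}\,d\omega\Big)^2dz .$$

Replacing $R$ by $1$ in $\kappa_d$ gives $1$. Since $R>1$ on $[0,1)$, we have $\kappa_d>1$. For example, $\kappa_1=3$, $\beta_1=1/6$ and $v_1=1/2$. Finally, with $\Delta$ the Laplacian, let

$$\Gamma=f^{-2/d}\Big(\frac{\|\nabla f\|^2}{d^2f^2}-\frac{\Delta f}{2df}\Big).$$

**Theorem 3.** *Let Assumption 1 hold.*

*(a) In the compact case, and in the unbounded case with $d\ge3$, we have $b_N/r^2\to b$, where*

$$b=\frac1{2(d+2)}\Big[\int_Sf^{1-2/d}\big(\Delta s+2\nabla\log f\cdot\nabla s\big)-\kappa_d\int_{\partial S}f^{1-2/d}\,\partial_\nu s\Big].\tag{3}$$

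*Here $\nu$ is the outward normal, and the formula is read coordinatewise in $s$. In the unbounded case the last integral is absent and $b=\int s\,\Gamma f$.*

*(b) In the compact case, and in the unbounded case with $d\ge5$, we have $\hat\sigma/\sigma_{\rm perm}\to1$ in probability, where*

$$\sigma_{\rm perm}^2=p^2qNk\,(2q+pv_d+pk\mathcal V_N),\qquad 
\mathcal V_N=\begin{cases}r\,\beta_d\int_{\partial S}f^{1-1/d}&\text{(compact)},\\[2pt] r^4\int\Gamma^2f&\text{(unbounded)}.\end{cases}$$

*The coefficients of $r$ and $r^4$ are positive.*

For the rest of this section assume $d\ge5$ in the unbounded case. Let $\sigma_N$ be $\sigma_{\rm Poi}$ or $\sigma_{\rm perm}$, according to the test, and put $\eta_N=\sigma_N/(p^2qNk)$. For $\delta=\epsilon h$ with $h$ a fixed unit vector, the power is $\Pi_j(\mu_N/\sigma_N)+o(1)$, where

$$\frac{\mu_N}{\sigma_N}=\frac{\epsilon^2\big(q\,h^\top\mathcal Ih+o(1)\big)-\epsilon\,h^\top b_N}{\eta_N}+o(1).\tag{4}$$

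We say that the test is *above criticality* if $r^4\gg\eta_N$. For $k\asymp N^\gamma$ with $0<\gamma<1$ this gives the following table.

| Test | Order of $\eta_N$ | Above criticality when $d$ exceeds |
|---|---|---|
| Poissonized | $N^{-1/2}$ | $8(1-\gamma)$ |
| Permutation, compact | $N^{-\frac12-\frac12\min\{\gamma,\,(1-\gamma)/d\}}$ | $\max\{7(1-\gamma),\ 8\frac{1-\gamma}{1+\gamma}\}$ |
| Permutation, unbounded | $N^{-\frac12-\frac12\min\{\gamma,\,4(1-\gamma)/d\}}$ | $8\frac{1-\gamma}{1+\gamma}$ |

The first row extends the exponents of [13] from $\gamma<1/4$ to all $\gamma<1$.

### 3.1 Local power below criticality

**Corollary 4.** *Suppose that $r^4=O(\eta_N)$, or that $h^\top b_N=0$ for all $N$. The one- and two-sided tests have limiting power $\alpha$ if $\epsilon\ll\sqrt{\eta_N}$, and $1$ if $\epsilon\gg\sqrt{\eta_N}$. If $r^4=o(\eta_N)$ or $h^\top b_N=0$, the limiting power at $\epsilon=t\sqrt{\eta_N}$ is $\Pi_j(qt^2h^\top\mathcal Ih)$.*

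### 3.2 Local power above criticality

**Corollary 5.** *Suppose that $r^4\gg\eta_N$ and $h^\top b\ne0$.*

1. *If $\epsilon r^2/\eta_N\to t\in[0,\infty)$, the limiting power is $\Pi_j(-t\,h^\top b)$.*
2. *If $\eta_N/r^2\ll\epsilon\ll r^2$, the two-sided test has limiting power $1$. The one-sided test has limiting power $1$ if $h^\top b<0$, and $0$ if $h^\top b>0$.*
3. *If $\epsilon\gg r^2$, both tests have limiting power $1$.*
4. *If $h^\top b>0$, there is a sequence $\epsilon\sim r^2\,h^\top b/(q\,h^\top\mathcal Ih)$ along which both tests have limiting power $\alpha$.*

By part 4, the two-sided test does not close the gap between $\eta_N/r^2$ and $r^2$. The smallest distance beyond which it detects every local alternative has order $r^2$, as for the one-sided test. By Theorem 2(c), the weighted test has no such gap.

**Corollary 6.** *Let $\delta=h/\sqrt N$. In the unbounded case with $N^{4/(d+4)}\ll k\ll N$, the permutation tests have limiting power*

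$$\Pi_j\Big(-\sqrt{pq\,h^\top\mathcal Ih}\;\operatorname{Corr}_f(h^\top s,\Gamma)\Big).$$

*The limiting power is $\alpha$ if $k\ll N^{4/(d+4)}$. It is also $\alpha$ in the compact case, and for the Poissonized tests.*

The score test in direction $h$ has shift $\sqrt{pq\,h^\top\mathcal Ih}$. The Pitman efficiency of the two-sided permutation test is therefore $\operatorname{Corr}_f^2(h^\top s,\Gamma)$.

### 3.3 Proof sketch

We first draw the labels independently given the locations. Switching $O(\sqrt N)$ labels then recovers the fixed-size model in total variation. Given the locations, $pU+W$ is a quadratic polynomial in independent variables, and the Efron–Stein inequality controls its conditional mean. This gives Theorem 2.

For Theorem 3, we approximate each interior in-degree by a sum of independent terms. Points within distance $O(r)$ of $\partial S$ are handled by rescaling to a half-space. This layer has mass of order $r$, and in it the neighbors are displaced inward by order $r$. It therefore contributes to $b_N$ at the same order as the interior.

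## 4. Examples

**The boundary can reverse the power.** Up to a positive factor, the first-order coefficient in [13] is the first integral in (3). The expansion used there holds at each interior point, but not uniformly up to $\partial S$.

Take $f_\theta\propto e^{\theta\|x\|^2}$ on a convex body $S$, with $\theta_1=0$. The first integral is positive, but the divergence theorem gives

$$b=\frac{d\,(1-\kappa_d)}{d+2}\,|S|^{2/d}<0 .$$

For $d\ge9$, $0<\gamma<1/4$ and $\delta=N^{-1/4}$, the one-sided Poissonized test thus has limiting power $1$, whereas [13, Theorem 4.2] gives $0$. The coefficient there should be replaced by (3). Our quadratic coefficient agrees with the Hessian computation in the appendix of [13]; the constant $a$ in its main text is twice as large.

**Gaussian scale.** Let $f_\theta=N(0,(1+\theta)I_d)$, with $\theta_1=0$ and $d\ge5$. Then $\mathcal I=d/2$, and Gaussian integration gives

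$$b=-\pi\Big(1-\frac2d\Big)^{-d/2-1},\qquad\int\Gamma^2f=2\pi^2\Big(1-\frac4d\Big)^{-d/2}\frac{d^2-2d+4}{d(d-4)^2}.$$

For $N^{4/(d+4)}\ll k\ll N$, the Pitman efficiency is

$$\Big(\frac{d(d-4)}{(d-2)^2}\Big)^{d/2+2}\frac{(d-2)^2}{d^2-2d+4}.$$

This is about $0.82$ for $d=25$, and it tends to $1$ as $d\to\infty$.

**Degenerate directions.** The quantity $b_N$ is linear in $s$. It vanishes on any function that is odd under an isometry preserving $f$. At the standard Gaussian, this gives $b_N=0$ for location alternatives. It also gives $b_N=0$ for the equicorrelation family left open in [13], whose score is $\sum_{i<j}x_ix_j$. Corollary 4 applies to both.

## References

1. S. Athreya, B. B. Bhattacharya, Y. Dahiya, K. Das, S. Ghoshal, S. Maniyar and E. S. Roy. Third and fourth moment phenomena for monochromatic edges and applications to graph-based two-sample tests. arXiv:2610.29215, 2026.
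2. R. R. Bahadur. A note on quantiles in large samples. *Ann. Math. Statist.* 37, 1966.
3. B. B. Bhattacharya. A general asymptotic framework for distribution-free graph-based two-sample tests. *J. R. Stat. Soc. B* 81, 2019.
4. B. B. Bhattacharya. Asymptotic distribution and detection thresholds for two-sample tests based on geometric graphs. *Ann. Statist.* 48, 2020.
5. G. Biau and L. Devroye. *Lectures on the Nearest Neighbor Method*. Springer, 2015.
6. S. Boucheron, G. Lugosi and P. Massart. *Concentration Inequalities*. Oxford, 2013.
7. H. Chen. Dimension changes the scale-signal channel in nearest-neighbor two-sample testing. arXiv:2610.41271, 2026.
8. H. Chen, X. Chen and Y. Su. A weighted edge-count two-sample test for multivariate and object data. *JASA* 113, 2018.
9. H. Chen and J. H. Friedman. A new graph-based two-sample test for multivariate and object data. *JASA* 112, 2017.
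10. J. H. Friedman and L. C. Rafsky. Multivariate generalizations of the Wald–Wolfowitz and Smirnov two-sample tests. *Ann. Statist.* 7, 1979.
11. J. Hájek. Limiting distributions in simple random sampling from a finite population. *Publ. Math. Inst. Hungar. Acad. Sci.* 5, 1960.
12. N. Henze. A multivariate two-sample test based on the number of nearest neighbor type coincidences. *Ann. Statist.* 16, 1988.
13. R. R. Kanekar. Power properties of the two-sample test based on the nearest neighbors graph. arXiv:2504.10719, 2025.
14. G. Last and M. Penrose. *Lectures on the Poisson Process*. Cambridge, 2017.
15. E. Mossel, R. O'Donnell and K. Oleszkiewicz. Noise stability of functions with low influences: invariance and optimality. *Ann. of Math.* 171, 2010.
16. M. F. Schilling. Multivariate two-sample tests based on nearest neighbors. *JASA* 81, 1986.
17. Y. Zhu and H. Chen. Limiting distributions of graph-based test statistics on sparse and dense graphs. *Bernoulli* 30, 2024.

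## Appendix A. Initial technical results

The letters $C,c$ denote positive constants, and $w(x)$ denotes a function of the form $C(1+\|x\|)^C$. They may change from line to line but do not depend on $N$. We write $\phi(E)=\int_E\phi$ and $\bar A=A+A^\top$, and $\|\cdot\|_2$ for the $L^2$ norm of a random variable.

We use three published results.

* **Stone's cone lemma** [5]. All in-degrees are at most $Ck$. Hence $\|A\|_{\rm op}\le Ck$.
* **Efron–Stein inequality** [6, Theorem 3.1]. For a function $F$ of independent variables, $\operatorname{Var}F\le\sum_i\mathbb E(F-F_i)^2$ whenever $F_i$ does not depend on the $i$th variable. For a Poisson process, $\operatorname{Var}F$ is at most the integral, against the intensity, of the mean squared change caused by inserting a point [14, Theorem 18.7].
* **Invariance principle** [15, Theorem 2.1]. Consider a multilinear polynomial of degree two and variance one, in independent standardized variables with bounded third absolute moments. Suppose the squared coefficients involving any one variable sum to at most $\iota$. Replacing the variables by standard Gaussians changes its distribution function by $O(\iota^{1/16})$.

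**Lemma A.1.** *Let $A$ be the adjacency matrix of a directed graph on $N$ vertices without loops, with out-degrees $k$ and in-degrees at most $Ck$. Let $\max_i|a_i|\le Ck$, and let $\zeta^0$ have independent centered Bernoulli$(p)$ coordinates. Then $F=a^\top\zeta^0+\zeta^{0\top}A\zeta^0$ has variance*

$$\tilde\sigma^2=pq\|a\|^2+p^2q^2(Nk+M),$$

*and $F/\tilde\sigma\to N(0,1)$ uniformly in $A$ and $a$.*

*Proof.* The variance follows from orthogonality of the monomials. Since $\tilde\sigma^2\ge cNk$, the invariance principle applies with $\iota=O(k/N)$.

Diagonalize the Gaussian version as $\sum_i\{\lambda_i(G_i^2-1)+\gamma_iG_i\}$, using $\operatorname{tr}A=0$. Then $\max|\lambda_i|\le Ck/\tilde\sigma\to0$ and $\sum(2\lambda_i^2+\gamma_i^2)=1$. The logarithm of its characteristic function is

$$\sum_i\Big\{-\mathrm it\lambda_i-\tfrac12\log(1-2\mathrm it\lambda_i)-\frac{t^2\gamma_i^2}{2(1-2\mathrm it\lambda_i)}\Big\}\to-\frac{t^2}2.\qquad\square$$

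The next lemma uses a coupling in the spirit of Hájek [11].

**Lemma A.2.** *On such a graph, suppose that $J=\sum_i\xi_i=O_P(\sqrt N)$. Restore the sizes $N_1,N_2$ by switching the labels of a uniformly random set $\mathcal F$ of $|J|$ vertices in the class that is too large. The new values $U',W'$ satisfy*

$$U'-U=O_P\big(N^{-1/2}|U|+N^{-1/4}Q^{1/2}\big),$$
$$W'-W=O_P\big(N^{-1/2}(|U|+|W|)+N^{-1/4}\|\bar A\xi\|+k\big).$$

*Proof.* Let $J>0$ and let $\mathcal C$ be the first class, so that $\mathbf 1_{\mathcal C}=\xi+p\mathbf 1$. Then

$$U-U'=\sum_{i\in\mathcal F}(D_i-k),\qquad W-W'=\sum_{i\in\mathcal F}(\bar A\xi)_i-\mathbf 1_{\mathcal F}^\top A\mathbf 1_{\mathcal F}.$$

Given the graph and the labels, a sum $\sum_{\mathcal F}a_i$ has mean $(J/|\mathcal C|)\sum_{\mathcal C}a_i$ and variance at most $J\|a\|^2/|\mathcal C|$. The two sums over $\mathcal C$ equal $U$ and $2W+pU+2pkJ$. The nonnegative term $\mathbf 1_{\mathcal F}^\top A\mathbf 1_{\mathcal F}$ has mean at most $Nk(J/|\mathcal C|)^2$. For $J<0$, use $q\mathbf 1-\xi$ in place of $\mathbf 1_{\mathcal C}$. $\square$

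Apply this to independent Bernoulli$(p)$ labels on a fixed graph. Then $U=O_P(\sqrt Q)$, while $W$ and $\|\bar A\xi\|$ are $O_P(\sqrt{Nk})$. The switched labeling is uniformly distributed. By (1) and Lemma A.1, the permutation laws satisfy

$$\frac{T-pqNk}{\hat\sigma}\to N(0,1),\qquad\frac{W}{pq\sqrt{Nk+M}}\to N(0,1),\tag{5}$$

uniformly over graphs. See [1, 17] for related null results.

**Lemma A.3.** *Let $H$ be $\mathbb R^d$ or a closed half-space. Suppose that a rescaled sample lies in $H$, and that its count in each bounded Borel set $E$, divided by $k$, tends to $|E\cap H|/V_d$ in probability. Define $R_H(y)\in[1,2]$ by $|B(y,R_H(y))\cap H|=V_d$.*

*Then the distances from $y$ to its $k$th and $(k+1)$th nearest sample points tend to $R_H(y)$ in probability, locally uniformly on $H$. With probability tending to one, all in-neighbors of an inserted point $x\in H$ lie within distance $3$ of $x$. Its in-degree satisfies*

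$$D(x)/k\to V_d^{-1}\big|\{y\in H:\|y-x\|<R_H(y)\}\big|$$

*in probability, provided the set where $\|y-x\|=R_H(y)$ is null.*

*Proof.* The distances converge pointwise and are $1$-Lipschitz in $y$, so they converge locally uniformly.

If $\|y-x\|>3$, then $B(y,\|y-x\|)$ contains $B(y',3)$, where $y'\in H$ is the point of the segment $[x,y]$ at distance $3$ from $x$. With probability tending to one, all these balls contain more than $k$ points. This excludes distant in-neighbors.

Finally, for each $\eta>0$, $D(x)$ lies with probability tending to one between the counts in the two sets $\{y:\|y-x\|<R_H(y)\pm\eta\}$. $\square$

In the compact case, place the origin in the interior of $S$. Almost every $z\in\partial S$ has a unique normal $\nu$. For such $z$, put

$$x_r(z,t)=z-t\,rf(z)^{-1/d}\,z/\langle z,\nu\rangle .$$

After rescaling about $z$ by $rf(z)^{-1/d}$, the set $S$ increases to a half-space as $r\downarrow0$, and $x_r(z,t)$ is a fixed point at depth $t$.

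**Lemma A.4.** *Let $h_r$ be uniformly bounded functions that vanish at distance more than $Cr$ from $\partial S$. If $h_r(x_r(z,t))\to h(z,t)$ almost everywhere as $r\to0$, then*

$$\frac1r\int_Sh_rf\to\int_{\partial S}f(z)^{1-1/d}\int_0^\infty h(z,t)\,dt\,dz .$$

*Proof.* In the coordinates $x=(1-u)z$ we have $dx=(1-u)^{d-1}\langle z,\nu\rangle\,du\,dz$. Convexity gives $\langle z,\nu\rangle\ge c$ and $\operatorname{dist}(x,\partial S)\ge cu$. Substitute $u=trf(z)^{-1/d}/\langle z,\nu\rangle$ and use bounded convergence. $\square$

## Appendix B. Asymptotic distributions

### B.1 Proof of Theorem 1

Let $\partial_c(x)$ be the change in $T$ when a point $x$ with label $c$ is inserted. With fixed sizes, we insert it into a sample with one fewer point of that label. The cone lemma gives $|\partial_c(x)|\le Ck$.

By the Efron–Stein inequality, its Poisson form, and bounded convergence, it suffices to prove that $\partial_c(x)/k\to\psi_c(x)$ in probability whenever $f,g$ are continuous at $x$ and $\phi(x)>0$. The normal limit then follows from the classical central limit theorem.

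Rescale about $x$ by $r\phi(x)^{-1/d}$ and apply Lemma A.3 with $H=\mathbb R^d$. The point $x$ has $k(1+o_P(1))$ in-neighbors. With probability tending to one, $\partial_c(x)$ is determined by the points in the rescaled ball of radius $5$.

That ball has probability $o(1)$. Up to an error $o(1)$ in total variation, we may therefore take the points in it to be Poisson. Given their locations, the labels are then independent and equal to $1$ with probability $\varpi(x)+o(1)$.

Each in-neighbor $l$ of $x$ loses one out-neighbor $l^*$. Let $\Sigma$ count the in-neighbors with $c_l=1$ and $c_{l^*}=2$. Then

$$\partial_1(x)=\#\{\text{out-neighbors with label }2\}-\Sigma,\qquad\partial_2(x)=\#\{\text{in-neighbors with label }1\}-\Sigma .$$

All $l$ with a given $l^*$ lie at distance $1+o_P(1)$ from $Z_{l^*}$. A finite net of centers shows that such shells contain $o_P(k)$ points, uniformly. So each summand of $\Sigma$ depends on only $o_P(k)$ others.

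Chebyshev's inequality now gives $\Sigma/k\to\varpi(1-\varpi)$. The other two counts, divided by $k$, tend to $1-\varpi$ and $\varpi$. Subtracting gives $\psi_1$ and $\psi_2$. $\square$

### B.2 The independent model

Assumption 1 is in force from now on. In the *independent model*, $Z_1,\dots,Z_N$ are independent with density $\phi=pf+qg$. Given the locations, each $Z_i$ independently receives label $1$ with probability $p+m(Z_i)$, where

$$m=\frac{p}{p+qe^{\ell}}-p,\qquad\ell=\log(g/f).$$

Put $\tilde m=m+pq\,\delta^\top s$. Taylor's theorem gives

$$|m|+\|\nabla m\|\le\epsilon w,\qquad|\tilde m|+\|\nabla\tilde m\|\le\epsilon^2w,\qquad|\phi-f|\le\epsilon w\phi .\tag{6}$$

**Lemma B.1.** *Switch labels in the independent model as in Lemma A.2. The resulting pair of unordered samples is within total variation distance $o(1)$ of the fixed-size model.*

*Proof.* By dominated convergence, $\chi^2=\int f^2/g-1\to0$, and likewise with $f,g$ exchanged.

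Condition on $J>0$. The first sample has the correct law. The second, listed in random order, has $J$ points from $f$ in uniformly random positions $\mathcal F$, and its other points are from $g$. Let $\mathcal F'$ be an independent copy of $\mathcal F$. The second moment of the likelihood ratio with respect to $g^{\otimes N_2}$ is

$$\mathbb E(1+\chi^2)^{|\mathcal F\cap\mathcal F'|}\le\sum_j\binom Jj\Big(\frac{\chi^2J}{N_2}\Big)^j\le e^{\chi^2J^2/N_2}.$$

Since $J=O_P(\sqrt N)$, the claim follows. The case $J<0$ is symmetric. $\square$

Switching does not move any point. It therefore suffices to study $Q$ and $M$ in the independent model.

### B.3 Interior in-degrees

Fix a polynomial weight $w_0\ge1$ such that $\|\nabla^j\phi(y)\|\le w_0(x)^j\phi(y)$ for $j\le3$ and $\|y-x\|\le1$. Put

$$\rho=\rho(x)=r\phi(x)^{-1/d},\qquad\lambda=\lambda(x)=w_0(x)\rho(x).$$

Call $x$ *good* if $B(x,4\rho)\subset S$ and $\lambda\le\lambda_0$, where $\lambda_0$ is a small constant. For good $x$ we have $\phi=\phi(x)(1+O(\lambda))$ on $B(x,4\rho)$.

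**Lemma B.2.** *Insert a good point $x$ among $n=N-1$ independent points from $\phi$. There are a number $\Lambda_N(x)$ and a function $\Psi(x,\cdot)$, bounded by $2$, supported in $B(x,4\rho)$ and with $\phi$-mean zero, such that uniformly in good $x$,*

$$\Big\|D(x)-k\Lambda_N(x)-\sum_l\Psi(x,Z_l)\Big\|_2\le(o(1)+C\lambda)\sqrt k,\tag{7}$$

$$\Lambda_N(x)=1+\rho^2\Big(\frac{\|\nabla\phi\|^2}{d^2\phi^2}-\frac{\Delta\phi}{2d\phi}\Big)(x)+O(\lambda^3).\tag{8}$$

*Moreover, $(N/k)\int\Psi(x,z)^2\phi(z)\,dz\to v_d$ as $\lambda\to0$.*

*Proof.* Write $B_y=B(y,\|y-x\|)$. The point $Z_l$ is an in-neighbor of $x$ exactly when $B_{Z_l}$ contains fewer than $k$ other sample points. The balls $B_{x+t\omega}$ increase with $t$.

**Step 1: localization.** Each ball $B_{x+2\rho\omega}$ contains one of a bounded number of fixed balls of radius $1.9\rho$, each of mass at least $1.5k/N$. Outside an event of probability $Ce^{-ck}$, all of these contain more than $k$ points. Since $D(x)\le Ck$, counting only in-neighbors in $\mathcal Y=B(x,2\rho)$ causes an $L^2$ error $o(1)$.

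Give $y=x+t\omega\in\mathcal Y$ the coordinates $(u,\omega)$, where

$$u=u_\omega(t)=\phi(B_y)=t^d\int_{B(\omega,1)}\phi(x+tz)\,dz .$$

Differentiation gives $u_\omega'(t)=dV_dt^{d-1}\phi(x)(1+O(\lambda))$. Hence

$$\phi(y)\,dy=(1+O(\lambda))\,du\,d\omega,\qquad u_\omega(2\rho)\ge1.5k/N.\tag{9}$$

For fixed $\omega$, record the value of $u$ at which each sample point enters the growing ball. Give points that never enter an independent uniform value in $(u_\omega(2\rho),1)$. These values are independent and uniform on $(0,1)$. Let $Y^\omega_j$ be their order statistics.

Let $\mathcal R=\{y\in\mathcal Y:u\le k/N\}$, and let $B^\omega$ be the ball in direction $\omega$ with mass $k/N$. Define

$$\Lambda_N(x)=\frac Nk\phi(\mathcal R),\qquad\Psi(x,z)=\mathbf 1_{\mathcal R}(z)-\Lambda_N(x)\int\mathbf 1_{B^\omega}(z)\,d\omega .$$

By (9), $\Lambda_N=1+O(\lambda)$. As $\lambda\to0$, the rescaled sets $\mathcal R$ and $B^\omega$ tend to $B(0,1)$ and $B(\omega,1)$. This proves the assertions about $\Psi$.

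**Step 2: replacing a sum by an integral.** For a finite set $\mathcal X$, put

$$h(y;\mathcal X)=\mathbf 1_{\mathcal Y}(y)\mathbf 1\{\#(\mathcal X\cap B_y)<k\}-\mathbf 1_{\mathcal R}(y).$$

Let $\mathcal X$ be the sample, with subscripts denoting deleted points, and write $\#E$ for its count in $E$. The localized in-degree is $\#\mathcal R+\sum_lh(Z_l;\mathcal X_{-l})$. Set

$$g_l=h(Z_l;\mathcal X_{-l})-\int h(\cdot\,;\mathcal X_{-l})\phi .$$

By (9), $\mathbb Eg_l^2\le\mathbb E\int|h|\phi\le C\sqrt k/N$.

For $l\ne l'$, define $g_l^\circ$ and $g_{l'}^\circ$ in the same way, with both points deleted from $\mathcal X$. Each of these variables is centered in its own point, so

$$\mathbb Eg_lg_{l'}=\mathbb E(g_l-g_l^\circ)(g_{l'}-g_{l'}^\circ).$$

Let $E=\{y\in\mathcal Y:\#(\mathcal X_{-l,-l'}\cap B_y)=k-1\}$. Then $|g_l-g_l^\circ|\le\mathbf 1_E(Z_l)+\phi(E)$, and similarly for $l'$. By (9), $\phi(E)$ is at most $C$ times an average of uniform spacings, so $\|\phi(E)\|_2\le C/N$. Thus

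$$|\mathbb Eg_lg_{l'}|\le4\,\mathbb E\phi(E)^2\le C/N^2,\qquad\text{and}\qquad\Big\|\sum_lg_l\Big\|_2\le Ck^{1/4}.$$

The same spacing bound lets us replace every $\int h(\cdot\,;\mathcal X_{-l})\phi$ by $\int h(\cdot\,;\mathcal X)\phi$, at total $L^2$ cost $O(1)$. Using (9) once more, together with $\|(Y_k^\omega-1.5k/N)_+\|_2=O(1/N)$, we obtain

$$\Big\|D(x)-\#\mathcal R-n\int(Y_k^\omega-k/N)\,d\omega\Big\|_2\le C(k^{1/4}+\lambda\sqrt k).\tag{10}$$

**Step 3: a Bahadur representation** (compare [2]). Fix $\omega$ and put $u_0=k/N=\mathbb EY_k^\omega$. Both $nY_k^\omega$ and $\#B^\omega$ have variance asymptotic to $k$.

The conditional mean of $Y_k^\omega$, given that one specified uniform equals $u$, has derivative $\mathbb P(\mathrm{Bin}(n-1,u)=k-1)$. This is $1/n$ times the density of $Y_k^\omega$. Integration by parts gives

$$\operatorname{Cov}(nY_k^\omega,\#B^\omega)=-n\,\mathbb E\big[\min(Y_k^\omega,u_0)-u_0Y_k^\omega\big]\sim-k .$$

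Therefore $\|n(Y_k^\omega-u_0)+\#B^\omega-nu_0\|_2=o(\sqrt k)$. Insert this in (10). Since $\Lambda_N-1=O(\lambda)$, we obtain (7).

**Step 4: expansion of $\Lambda_N$.** Put $\mathbf a=\nabla\phi(x)/\phi(x)$ and $\mathbf H=\nabla^2\phi(x)/\phi(x)$. Up to errors $O(\lambda^3)$,

$$\frac{u_\omega(t)}{V_dt^d\phi(x)}=1+t\,\mathbf a\!\cdot\!\omega+\frac{t^2}2\omega^\top\mathbf H\omega+\frac{t^2\operatorname{tr}\mathbf H}{2(d+2)},$$

$$\frac{d\int_0^t\phi(x+t'\omega)t'^{\,d-1}dt'}{t^d\phi(x)}=1+\frac{d\,t}{d+1}\mathbf a\!\cdot\!\omega+\frac{d\,t^2}{2(d+2)}\omega^\top\mathbf H\omega .$$

The ratio of the second expression to the first is

$$1-\frac{t\,\mathbf a\!\cdot\!\omega}{d+1}+t^2\Big(\frac{(\mathbf a\!\cdot\!\omega)^2}{d+1}-\frac{\omega^\top\mathbf H\omega}{d+2}-\frac{\operatorname{tr}\mathbf H}{2(d+2)}\Big)+O(\lambda^3).$$

The number $\Lambda_N(x)$ is the average of this ratio over $\omega$, evaluated at the solution of $u_\omega(t)=k/N$. That solution is $t=\rho(1-\rho\,\mathbf a\cdot\omega/d+O(\lambda^2))$. Using $\int\omega\omega^\top d\omega=I/d$ gives (8). $\square$

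### B.4 Proof of Theorem 3(b)

We first show that, in every dimension and in both cases,

$$M=Nk(1+o_P(1)),\qquad Q=o_P(Nk^2).\tag{11}$$

Fix a compact set $K$ in the interior of $S$. For large $N$, all its points are good, with $\lambda=O(r)$.

**Mutual neighbors.** Let $x\in K$ and $\|y-x\|\le(1-\eta)\rho(x)$. The balls of radius $\|y-x\|$ around $x$ and $y$ have expected counts at most $(1-\eta+o(1))k$. By Chebyshev's inequality, $x$ and $y$ are mutual neighbors with probability tending to one, uniformly. Hence $\mathbb EM\ge Nk((1-\eta)^df(K)+o(1))$. Since $M\le Nk$, the first part of (11) follows.

**Points in $K$.** Write $\Psi_{jl}=\mathbf 1_K(Z_j)\Psi(Z_j,Z_l)$ and $\mathcal L_j=\sum_{l\ne j}\Psi_{jl}$.

The sum $\sum_{j\ne l}\Psi_{jl}^2$ has mean $Nk(v_df(K)+o(1))$ and variance $O(Nk^2)$. The remaining part of $\sum_j\mathcal L_j^2$ is $\sum\Psi_{jl}\Psi_{jl'}$, over distinct $j,l,l'$. In its second moment, a product of two terms has mean zero unless $l$ and $l'$ both occur in the other triple. The surviving products involve at most four points, all within distance $Cr$ of one another. They contribute $O(Nk^3)=o(N^2k^2)$. Thus

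$$\sum_j\mathcal L_j^2=Nk\big(v_df(K)+o_P(1)\big).$$

By (8), $(\Lambda_N-1)/r^2\to\Gamma$ uniformly on $K$. The cross term $\sum_jk(\Lambda_N(Z_j)-1)\mathcal L_j$ has second moment $O(k^2r^4\cdot Nk^2)$, because its surviving products involve at most three nearby points. It is therefore $o_P(Nk^{3/2}r^2)$. Together with (7), this gives

$$\sum_{Z_j\in K}(D_j-k)^2=v_df(K)Nk+Nk^2r^4\int_K\Gamma^2f+o_P(Nk+Nk^2r^4).\tag{12}$$

Each point outside $K$ contributes at most $Ck^2$. Letting $K$ increase proves the second part of (11).

**Other good points.** By Lemma B.2, their expected contribution is at most

$$(Nk+Nk^2r^4)\int_{S\setminus K}w\,(\phi+\phi^{1-4/d}).$$

In the compact case, or when $d\ge5$, the integral tends to zero as $K$ increases, uniformly in $N$.

**Bad points in the unbounded case.** For $d\ge5$ their total mass is at most $C\int\phi\lambda^{9/2}=O(r^{9/2})$. They contribute $o_P(Nk^2r^4)$.

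**Bad points in the compact case.** For large $N$ they lie within distance $Cr$ of $\partial S$, and they include each $x_r(z,t)$ with $t\le2$.

Lemma A.3 gives $D(x_r(z,t))/k\to\Lambda(t)$ in probability for almost every $(z,t)$. Its null-set condition holds for almost every $t$ by Fubini's theorem. Since $R$ is $1$-Lipschitz, $y_1+R(y_1)\le2$ for $y_1\le1$. Hence $\Lambda(t)=1$ for $t\ge2$.

Put $\bar\Lambda(x)=\mathbb ED(x)/k$. Lemma A.4 gives

$$\mathbb E\sum_{Z_j\text{ bad}}\big(D_j/k-\bar\Lambda(Z_j)\big)^2=o(Nr),\qquad\mathbb E\sum_{Z_j\text{ bad}}\big(\bar\Lambda(Z_j)-1\big)^2=N\mathcal V_N+o(Nr).$$

The second sum has independent bounded terms and variance $O(Nr)$, and $Nr\to\infty$. So the bad points contribute $Nk^2(\mathcal V_N+o_P(r))$. This absorbs the terms of order $Nk^2r^4$ above.

In both cases we obtain $Q=(1+o_P(1))(v_dNk+Nk^2\mathcal V_N)$. With (11), this is the claimed formula.

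**Positivity.** For $1<t<2$, the set defining $\Lambda(t)$ contains $B(te_1,1)$ and a neighborhood of $(t-1)e_1$. Thus $\Lambda(t)>1$ there, and $\beta_d>0$. For $d\ge3$,

$$\Gamma f=-\frac{\Delta(f^{1-2/d})}{2(d-2)}.\tag{13}$$

A positive function vanishing at infinity is not harmonic, so $\Gamma\not\equiv0$ in the unbounded case. $\square$

## Appendix C. Detection thresholds

We work in the independent model. Write $m_i=m(Z_i)$, and also $m$ for the vector $(m_i)$. Set

$$U_0=\sum_{l,j}A_{lj}(m_j-m_l),\qquad W_0=\sum_{l,j}A_{lj}m_lm_j,\qquad\tau=\sqrt N\,k\epsilon,$$

and define $\mu_N=\mathbb E(pU_0+W_0)$. The variables $U_0,W_0$ are the conditional means of $U,W$ given the locations. By (1), $\mu_N=pqNk-\mathbb ET$. This is continuous in $\delta$, because $g$ varies continuously in $L^1$.

### C.1 The conditional means

Let $\Omega_l$ be the maximum of $|m_j-m_l|$ over the $k+1$ nearest neighbors $j$ of $l$. The distance to the last of these neighbors tends to zero in probability. It is at most $\|Z_l\|+\frac2N\sum_i\|Z_i\|$, so its moments are bounded. By (6),

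$$\mathbb E\Omega_l^4=o(\epsilon^4),\qquad\mathbb Em_l^4=O(\epsilon^4).$$

Consequently

$$\mathbb E|U_0|=o(Nk\epsilon),\quad\mathbb E\big|W_0-k\|m\|^2\big|=o(Nk\epsilon^2),\quad\mathbb EW_0=Nk\big(p^2q^2\delta^\top\mathcal I\delta+o(\epsilon^2)\big).\tag{14}$$

Deleting $Z_i$ removes its $k$ outgoing edges and redirects each incoming edge to a $(k+1)$th neighbor. This changes $U_0$ and $W_0$ by at most

$$k\Omega_i+2\sum_lA_{li}\Omega_l\qquad\text{and}\qquad km_i^2+k|m_i|\Omega_i+2\sum_lA_{li}|m_l|\Omega_l,\tag{15}$$

respectively. The Efron–Stein inequality and $\|A\|_{\rm op}\le Ck$ give

$$\operatorname{Var}U_0=o(\tau^2),\qquad\operatorname{Var}W_0=O(\epsilon^2\tau^2).\tag{16}$$

**Proof of (2).** Let $B_\phi(x,u)$ be the ball centered at $x$ with $\phi$-mass $u$. Define

$$G_\phi(u)=\int\phi(x)\,\frac1u\int_{B_\phi(x,u)}\big(s(y)-s(x)\big)\phi(y)\,dy\,dx,$$

and define $B_f$ and $G_f$ in the same way.

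The mass $Y$ of the ball around $Z_1$ through its $(k+1)$th neighbor has the $\mathrm{Beta}(k+1,N-k-1)$ law, independently of $Z_1$. Given this ball, the first $k$ neighbors are an independent sample from $\phi$ restricted to it. The oscillation bound above, applied to $\tilde m$, therefore gives

$$\mathbb EU_0=-pqNk\,\delta^\top\mathbb EG_\phi(Y)+o(Nk\epsilon^2),\qquad b_N=\mathbb EG_f(Y).\tag{17}$$

For $u\le1/2$, the radii of both $B_\phi(x,u)$ and $B_f(x,u)$ are at most

$$\bar\rho(x,u)=w(x)\min\{1,(u/f(x))^{1/d}\}.\tag{18}$$

Indeed, the radii are at most $\|x\|+C$. Moreover, a ball of radius $t\le1/w(x)$ has mass at least $cf(x)t^d$ under either density, by convexity of $S$.

The two balls are concentric and have equal masses under their respective densities. By (6),

$$\int\big|\phi\mathbf 1_{B_\phi}-f\mathbf 1_{B_f}\big|\le2\int_{B_\phi\cap B_f}|\phi-f|\le\epsilon\,w(x)\,u .$$

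It follows that

$$\|G_\phi(u)-G_f(u)\|\le\epsilon\int w\,(\phi+f)\,\bar\rho(\cdot,u),\qquad u\le1/2 .$$

The integral is bounded and tends to zero with $u$, uniformly in $N$. For $u>1/2$, both $G_\phi$ and $G_f$ are bounded, and $\mathbb P(Y>1/2)\le Ce^{-cN}$. Since $Y\to0$ in probability,

$$\mathbb EG_\phi(Y)=b_N+o(\epsilon)+O(e^{-cN}).$$

Combining this with (14) and (17) proves (2). $\square$

### C.2 The fluctuations

Generate the labels as $\mathbf 1\{c_i=1\}=\mathbf 1\{\upsilon_i\le p+m_i\}$, using independent uniforms $\upsilon_i$. Put

$$\zeta_i=\xi_i-m_i,\qquad\zeta_i^0=\mathbf 1\{\upsilon_i\le p\}-p .$$

Given the locations, $\zeta_i-\zeta_i^0$ has mean zero and variance at most $|m_i|$. With $a_i=p(D_i-k)+(\bar Am)_i$,

$$pU+W=pU_0+W_0+a^\top\zeta+\zeta^\top A\zeta .$$

We have $|a_i|\le Ck$ and $\|a\|=O_P(\hat\sigma+\tau)$. Splitting according to whether $|m_i|\le\sqrt\epsilon$, the conditional variance of $a^\top(\zeta-\zeta^0)$ is at most

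$$\sum_i|m_i|a_i^2\le\sqrt\epsilon\,\|a\|^2+Ck^2\epsilon^{-3/2}\sum_im_i^4=o_P(\hat\sigma^2+\tau^2).$$

By orthogonality, the conditional second moment of $\zeta^\top A\zeta-\zeta^{0\top}A\zeta^0$ is at most $Ck\sum_i|m_i|=o_P(Nk)$. Let $F=a^\top\zeta^0+\zeta^{0\top}A\zeta^0$. Using (16), we obtain

$$pU+W=\mu_N+F+o_P(\hat\sigma+\tau),\tag{19}$$

$$W=\mathbb EW_0+\zeta^{0\top}A\zeta^0+o_P(\sqrt{Nk})+O_P(\tau).\tag{20}$$

Both statements remain true after switching labels. Indeed, (14) gives $|U|+|W|=o_P(Nk\epsilon)+O_P(\sqrt Nk)$, and $\|\bar A\xi\|=O_P(\sqrt{Nk}+\tau)$. So Lemma A.2 changes $W$ by $o_P(\sqrt{Nk}+\tau)$ and $U$ by $o_P(\hat\sigma+\tau)$.

Two further estimates remove any restriction on the rate at which $\epsilon\to0$.

**Lemma C.1.** *We have $\tau=O_P(\hat\sigma+|\mu_N|)$. The conditional standard deviation $\tilde\sigma$ of $F$ satisfies $\tilde\sigma=\hat\sigma+o_P(\hat\sigma+|\mu_N|)$.*

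*Proof.* If $\sqrt N\epsilon<1$, then $\tau\le k\le C\hat\sigma$. Otherwise, (14), (16) and $|U_0|\le\|m\|\sqrt Q$ give, with probability tending to one,

$$c\sqrt N\epsilon\,\tau\le W_0\le|\mu_N|+O_P(\sqrt N\epsilon\,\hat\sigma)+o_P(\tau).$$

Dividing by $\sqrt N\epsilon$ proves the first claim.

For the second claim, note that

$$\big|(\bar Am)_j-2km_j\big|\le k\Omega_j+\sum_lA_{lj}\Omega_l+|m_j||D_j-k| .$$

By (11),

$$\sum_jm_j^2(D_j-k)^2\le Ck\Big(Q\sum_jm_j^4\Big)^{1/2}=o_P(\tau^2).$$

Hence $\|\bar Am-2km\|=o_P(\tau)$. Since $\sum_jm_j(D_j-k)=U_0$,

$$\|a\|^2=p^2Q+4k\big(pU_0+k\|m\|^2\big)+o_P(\hat\sigma^2+\tau^2)=p^2Q+4k\mu_N+o_P(\hat\sigma^2+\tau^2).$$

Now use $k=o(\hat\sigma)$, the first claim, and the variance formula in Lemma A.1. $\square$

### C.3 Proof of Theorem 2

**(b)** By Lemma B.1 we may use the switched sample. Equations (1) and (19), with Lemma C.1, give

$$\frac{pqNk-T}{\hat\sigma}=\frac{\mu_N}{\hat\sigma}+\frac F{\tilde\sigma}+o_P\Big(1+\frac{|\mu_N|}{\hat\sigma}\Big).$$

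Given the locations, $F/\tilde\sigma$ is asymptotically standard normal, uniformly, by Lemma A.1. By (5), the standardized critical values converge to normal quantiles.

On the event $|\mu_N|/\hat\sigma\le K$ the error term is $o_P(1)$, which gives the stated formula. On the complementary event, the rejection probability and $\Pi_j(\mu_N/\hat\sigma)$ are both close to the same value, $0$ or $1$, when $K$ is large. Let $N\to\infty$ and then $K\to\infty$.

**(c)** We have $\tau^2=\sqrt{k/N}\cdot\sqrt{Nk}\cdot Nk\epsilon^2$, so $\tau=o(\sqrt{Nk}+Nk\epsilon^2)$. By (14) and (20), the switched statistic satisfies

$$W=p^2q^2Nk\,\delta^\top\mathcal I\delta\,(1+o_P(1))+\zeta^{0\top}A\zeta^0+o_P(\sqrt{Nk}).$$

Divide by $pq\sqrt{2Nk}$ and apply Lemmas A.1 and B.1, together with (5) and (11).

**(a)** Given $L_1+L_2=n$, the Poisson sample is the independent model with $n$ points and the same $k,p,f,g$. The estimates (11), (15) and (19) apply for $n=N+O(\sqrt N)$.

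Taking expectations in (15) shows that adding one point changes $\mathbb E(pU_0+W_0)$ by $O(k\epsilon)$. Since $\hat\sigma+\tau=o_P(k\sqrt N)$, we get $pU+W=\mu_N+o_P(k\sqrt N)$. Equation (1) becomes

$$T-pqNk=k\big\{q^2(L_1-N_1)+p^2(L_2-N_2)\big\}-\mu_N+o_P(k\sqrt N).$$

The first term on the right is asymptotically normal with variance $Nk^2(pq^4+qp^4)=\sigma_{\rm Poi}^2$. $\square$

### C.4 Proof of Theorem 3(a)

Put $r_u=(u/V_d)^{1/d}$. Write $G_f(u)=\int f\,\mathfrak g_u$, where $\mathfrak g_u(x)$ is the $f$-average of $s(y)-s(x)$ over $B_f(x,u)$. Let $\rho$ now denote the radius of that ball, and take $u\le1/2$.

Suppose first that the ball lies in $S$. Then $\|\mathfrak g_u(x)\|\le w(x)\rho^2$. For $\rho\le1/w(x)$ this follows from Taylor's theorem and the symmetry of the ball. For larger $\rho$ it follows from $\|\mathfrak g_u\|\le w\rho$. By (18), $f\|\mathfrak g_u\|/r_u^2$ is bounded by the integrable function $wf^{1-2/d}$.

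At each interior point, Taylor's theorem also gives

$$\frac{\mathfrak g_u}{r_u^2}\to\frac{f^{-2/d}}{2(d+2)}\big(\Delta s+2\nabla\log f\cdot\nabla s\big).$$

Dominated convergence yields the first integral in (3).

In the compact case, the remaining points lie within distance $Cr_u$ of $\partial S$, and $\mathfrak g_u/r_u$ is bounded there. Rescale at $x_{r_u}(z,t)$ with $t<1$. The ball intersected with $S$ tends to a ball of radius $R(t)$, cut by a hyperplane at distance $t$ from its center. The centroid of this set is displaced inward by

$$\mathfrak m(t)=\frac{V_{d-1}}{V_d}\int_t^{R(t)}y\,\big(R(t)^2-y^2\big)^{(d-1)/2}dy=\frac{V_{d-1}}{(d+1)V_d}\big(R(t)^2-t^2\big)^{(d+1)/2}.$$

Thus $\mathfrak g_u/r_u\to-f(z)^{-1/d}\,\partial_\nu s(z)\,\mathfrak m(t)$ for $t<1$. The limit is zero for $t>1$. Lemma A.4 yields the second integral in (3).

We have shown that $G_f(u)/r_u^2\to b$ as $u\to0$, and this ratio is bounded on $(0,1)$. Since $NY/k\to1$ in $L^2$, equation (17) gives $b_N/r^2\to b$. In the unbounded case, integration by parts and (13) give $b=\int s\,\Gamma f$. $\square$

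### C.5 Proofs of Corollaries 4–6

Corollary 4 and parts 1–3 of Corollary 5 follow by substituting $b_N=r^2(b+o(1))$ into (4).

For part 4 of Corollary 5, let $\epsilon_*=r^2h^\top b/(q\,h^\top\mathcal Ih)$. By (2), for large $N$ the function $\epsilon\mapsto\mu_N(\epsilon h)$ is negative at $\epsilon_*/2$ and positive at $2\epsilon_*$. By continuity it has a zero between them. Applying (2) along these zeros shows that they are asymptotic to $\epsilon_*$. The limiting power there is $\Pi_j(0)=\alpha$.

For Corollary 6, we always have $N\eta_N\to\infty$, so the quadratic term in (4) vanishes in the limit. The condition $k\gg N^{4/(d+4)}$ is equivalent to $kr^4\to\infty$. In the unbounded case it gives

$$\eta_N\sim r^2\Big(\frac{\int\Gamma^2f}{pqN}\Big)^{1/2}$$

for the permutation test. Now use $b=\int s\,\Gamma f$ and $\int\Gamma f=0$, the latter from (13). In each of the other listed cases, $r^2=o(\sqrt N\eta_N)$, so $\mu_N/\sigma_N\to0$. $\square$
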